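\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\d{{\rm d}}

\begin{document}

\title[A finiteness theorem on elliptical billiards]{An Elementary Proof of a Finiteness Theorem on Elliptical Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\tt Abstract.} {\it Corvaja and Zannier proved that, from a given point of an elliptical billiard, only finitely many pairs of periodic shots enclose a prescribed angle. They deduced this from the relative Manin--Mumford theorem for abelian surfaces. We give a short direct proof of the full statement, for arbitrary real data and including the circle. It rests on a few identities for the duplication formula of a cubic, and on the product formula applied to a Vandermonde determinant.}

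\section{Introduction}

Since the work of Jacobi and Cayley on Poncelet's polygons it has been known that a billiard trajectory in an ellipse closes up when a certain point of an elliptic curve has finite order. If we ask two related trajectories to close up together, we put two torsion conditions on a single parameter, and we expect few solutions. P.~Corvaja and U.~Zannier \cite{CZ} turned this expectation into several finiteness theorems. The present note concerns the first of them, on two shots enclosing a fixed angle; the other results of \cite{CZ} are not treated here.

Their proof attaches an elliptic scheme to each shot, examines whether the two schemes can be isogenous, and then invokes the relative Manin--Mumford theorem \cite{CMZ} (see also \cite{MZ}). Most of the difficulty lies in that theorem. It depends on counting rational points on transcendental surfaces, on lower bounds for the degrees of torsion points, and on functional transcendence. For the circle they invoke the theorem of Ihara, Serre and Tate on roots of unity.

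\medskip

{\tt Aim of the paper}. We shall dispense with all these tools. Apart from the classical theorems on caustics and on Poncelet's polygons, we use only textbook facts: the group law on a cubic, Weil heights, the Riesz representation of a subharmonic function, and Tarski's transfer principle.

\medskip

{\tt Links with earlier work}. The closest precedent is the paper \cite{DWY} by L.~DeMarco, X.~Wang and H.~Ye. Following a strategy of M.~Baker and DeMarco \cite{BD}, they reproved the Masser--Zannier theorem for two points with constant algebraic abscissas on the Legendre curve. They attach a potential to each point by iterating the duplication map, and compare the two potentials through arithmetic equidistribution. We borrow this plan. Most of their paper goes into checking the hypotheses of the equidistribution theorem, especially at the singular fibres, and for more general sections or transcendental data they rely on Masser and Zannier. Far more general results were later obtained by DeMarco and N.~M.~Mavraki \cite{DM}, L.~K\"uhne \cite{K}, and Z.~Gao and P.~Habegger \cite{GaH}, with correspondingly heavier machinery.

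\subsection{Main statement}\

{\tt Our setting}. The table $\T$ is the closed region bounded by a real ellipse $C$. A {\it shot} $(p_0,v)$ consists of a point of $\T$ and a unit vector, pointing inwards if $p_0\in C$. It is {\it periodic} if the resulting billiard trajectory is. The following is Theorem 1.4 in the arXiv version of \cite{CZ}.

\begin{thm}[Corvaja--Zannier]\label{T.main}
Fix a point $p_0\in\T$ and an angle $\alpha\in(0,\pi)$. If $C$ is a circle, assume that $p_0$ is neither its centre nor a point of $C$. Then only finitely many pairs of periodic shots $(p_0,v)$, $(p_0,v')$ have $v,v'$ at angle $\alpha$.
\end{thm}

{\tt About the proof}. There are three points.

(i) We write duplication as a symmetric map on triples of numbers, and follow both the largest and the {\it middle} entry of the iterates. This traps the potential in nested intervals, at every place and with no special treatment of the singular fibres (Lemma \ref{L.nested}). On real triples it also locates the minimum of the potential (Lemma \ref{L.real}).

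(ii) Infinitely many pairs of periodic shots would make the potential invariant under rotation of the shot by $\alpha$ (Proposition \ref{P.unique}). The minimum occurs for the shots aimed at the foci. This excludes all cases but one, and the last case is excluded by evaluating at two points.

(iii) The order of a torsion point cannot drop under specialization, so we may assume that the data are algebraic.

Proposition \ref{P.unique} is a special case of the equidistribution theorem of \cite{BR,CL,FRL}. We prove it in full, adapting a determinant from Baker's paper \cite{Ba}, which in turn builds on \cite{BR} and on an argument of Mahler. No capacities, resultants or Berkovich spaces are needed. We have not met the estimates of (i) elsewhere.

\section{Preliminaries and auxiliary results}

\subsection{Elliptical billiards}\label{SS.billiards}
The circle will be treated in \S\ref{SS.circle}. Until then we take $C=C_0$ in the confocal family
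\[
C_\lambda:\qquad \frac{x^2}{1-\lambda}+\frac{y^2}{B-\lambda}=1,\qquad 0<B<1 .
\]
The line through $p_0=(x_0,y_0)$ with direction $(\cos\theta,\sin\theta)$ is tangent to $C_\lambda$ for
\begin{equation}\label{E.caustic}
\lambda=\sin^2\theta+B\cos^2\theta-(x_0\sin\theta-y_0\cos\theta)^2=A+2\rho\cos(2\theta-\theta_0),
\end{equation}
where $A$, $\rho\ge0$ and $\theta_0$ are real constants. If $\lambda\ne0,B,1$, then the whole trajectory is tangent to this {\it caustic} $C_\lambda$, and consecutive segments lie on the two tangents from their common point \cite[Ch.~4]{T}.

Since $x_0^2+y_0^2/B\le1$, the Cauchy--Schwarz inequality gives $\lambda\ge0$ for every $\theta$. The value $\lambda=B$ occurs exactly for the lines through a focus. In particular $\rho=0$ only when $p_0$ is a focus.

In that case the theorem is immediate. A trajectory off the major axis passes alternately through the two foci. At each passage consider the angle between the velocity and the direction of the other focus. Two successive values are an interior angle and a non-adjacent exterior angle of one triangle. So the angle strictly increases, and the trajectory is not periodic.

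We therefore assume $\rho>0$. Put $t=e^{i(2\theta-\theta_0)}$ and $\omega=e^{2i\alpha}$. The shots with directions $\theta$ and $\theta+\alpha$ have caustic parameters $\lambda(t)$ and $\lambda(\omega t)$, where
\[
\lambda(t)=A+\rho\,(t+t^{-1}).
\]
All that we shall use about the data is
\begin{equation}\label{E.data}
0<B<1,\qquad \rho>0,\qquad 0\le A-2\rho\le B\le A+2\rho,\qquad |\omega|=1,\qquad\omega\ne1 .
\end{equation}

\subsection{Correspondence with cubic curves}\label{SS.cubics}
Call a triple $X=(a,b,c)$ {\it admissible} if at most one of its entries vanishes. For such a complex triple, $P_X=(0,\sqrt{abc})$ is a nonsingular point of the (possibly singular) cubic
\[
E_X:\qquad y^2=(x+a)(x+b)(x+c).
\]
By the {\it order} of $X$ we mean the order of $P_X$ in the group of nonsingular points, with origin at infinity. It is unchanged on scaling or permuting the entries. Define
\[
f(X)=(p^2,q^2,r^2),\qquad p=ab+ac-bc,\quad q=ab+bc-ac,\quad r=ac+bc-ab .
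\]
This map is homogeneous of degree $4$ and commutes with permutations. It preserves admissibility: if for instance $p=q=0$, then $ab=0$ and $ac=bc$, so all three products vanish.

For $abc\ne0$ the duplication formula says that the abscissa $x_1$ of $2P_X$ satisfies
\begin{equation}\label{E.dupl}
(x_1+a,\ x_1+b,\ x_1+c)=f(X)/4abc .
\end{equation}
Thus $(E_{f(X)},P_{f(X)})\cong(E_X,2P_X)$. If $abc=0$, then $2P_X=0$ and $f(X)$ is proportional to the fixed triple $(1,1,1)$. By induction, the iterate $f^n(X)$ is proportional to $(x_n+a,x_n+b,x_n+c)$, where $x_n$ is the abscissa of $2^nP_X$, or to $(1,1,1)$ if $2^nP_X=0$. Hence {\it a triple of finite order has a finite $f$-orbit in $\P_2$}.

\begin{lem}\label{L.closed}
For each integer $k$, the triples of exact order $k$ form a Zariski closed subset, defined over $\Q$, of the variety of admissible triples.
\end{lem}

\begin{proof}
Pass to the double cover on which $\sqrt{abc}$ is defined. The nonsingular loci of the $E_X$ form a smooth separated commutative group scheme, as in any family of Weierstrass cubics \cite[Ch.~II, \S2]{DR}, and $P_X$ is a section. The locus $kP_X=0$ is closed. In characteristic zero the kernel of multiplication by $k$ is \'etale over the base. So inside this locus the condition $lP_X=0$ is open, for each proper divisor $l$ of $k$. Remove these open sets and project down by the (finite) covering map.
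\end{proof}

We apply this to the triple $Y(\lambda)=f(1,B,\lambda)=(p^2,q^2,r^2)$, for which
\begin{equation}\label{E.pqr}
p=B+(1-B)\lambda,\qquad q=B-(1-B)\lambda,\qquad r=(1+B)\lambda-B .
\end{equation}
For every complex $B\neq0,1$ these linear functions are pairwise non-proportional. So $Y$ defines a morphism from $\P_1$ to the admissible part of $\P_2$. We call $\lambda\in\P_1(\C)$ a {\it torsion value of order $k$} if $Y(\lambda)$ has finite order $k$.

{\it There are only finitely many torsion values of each order}. Indeed, they form a closed set by Lemma \ref{L.closed}. This set omits $\lambda=0$, because $Y(0)$ is proportional to $(1,1,1)$, whose cubic is cuspidal and has torsion-free group $(\C,+)$.

\begin{lem}\label{L.cayley}
If a periodic trajectory has caustic $C_\lambda$ with $\lambda\ne0,B,1$, then $\lambda$ is a torsion value.
\end{lem}

\begin{proof}
We recall Cayley's theorem, in the form given in \cite{GH}. Let $C,D$ be smooth conics meeting transversally, identified with symmetric matrices. If a Poncelet polygon inscribed in $C$ and circumscribed about $D$ closes up, then the points with $x=0$ have finite order on the elliptic curve $y^2=\det(xC+D)$.

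For $D=C_\lambda$ this says that $X=(a,b,c)$ has finite order, where
\[
(1/a,\ 1/b,\ 1/c)=(1-\lambda,\ 1-\lambda/B,\ 1).
\]
(These entries are distinct, which is the required transversality.) By \eqref{E.dupl}, $f(X)$ has finite order too. Its entries are proportional to the squares of
\[
\frac1c+\frac1b-\frac1a,\qquad \frac1c+\frac1a-\frac1b,\qquad \frac1a+\frac1b-\frac1c ,
\]
and these equal $q/B$, $p/B$, $-r/B$, with $p,q,r$ as in \eqref{E.pqr}.
\end{proof}

\subsection{The growth of the iterates}
All our absolute values extend the usual or a $p$-adic absolute value of $\Q$, and $\|X\|$ denotes the maximum norm. Put $\kappa=\log9$ in the archimedean and $2$-adic cases, and $\kappa=0$ otherwise. For an admissible triple $X$, let $M(X)$ and $m(X)$ be the logarithms of the largest and of the middle one among $|a|,|b|,|c|$. Set
\[
\ell(X)=M(X)-m(X)+2\kappa .
\]

\begin{lem}\label{L.nested}
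The intervals $J_n=4^{-n}\,[\,m(f^nX)-\kappa,\ M(f^nX)+\kappa\,]$, $n\ge0$, are nested, and $J_n$ has length at most $2^{-n}\ell(X)$.
\end{lem}

\begin{proof}
We may assume $|a|\ge|b|\ge|c|$. We have the identities
\[
2ab=p+q,\qquad 2ab=(p-r)+\frac ba\,(p+r),\qquad 2b^2=(q+r)+\frac ba\,(q-r).
\]
They show that the larger of any two among $|p|,|q|,|r|$ is at least $e^{-\kappa/2}|b|^2$. On the other hand, all three are at most $e^{\kappa/2}|ab|$. Hence
\[
m(fX)\ge4m(X)-\kappa,\qquad M(fX)\le2M(X)+2m(X)+\kappa .
\]
These inequalities give $J_1\subset J_0$ and $\ell(fX)\le2\ell(X)$. Now iterate.
\end{proof}

For the usual absolute value on $\C$, let $G(X)$ be the common point of the $J_n$, so that
\[
G(X)=\lim4^{-n}M(f^nX)=\lim4^{-n}m(f^nX).
\]
The function $G$ is symmetric, and satisfies $G(fX)=4G(X)$ and $G(zX)=G(X)+\log|z|$ for $z\in\C^*$. We put $\gamma(\lambda)=G(1,B,\lambda)$ for $\lambda\in\C$.

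\begin{lem}\label{L.real}
Let $0<B<1$.
\begin{enumerate}
\item[(i)] On the half-line $\lambda\ge0$, the function $\gamma$ attains its minimum at $\lambda=B$ and nowhere else.
\item[(ii)] We have $\gamma(2B-1)<\gamma(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\ge b\ge c\ge0$ and $b>0$. Then $p-q$, $q-r$, $q+r$ are nonnegative, so the entries of $f(X)$ are again in decreasing order. Moreover
\[
p=a^2-(a-b)(a-c)\le a^2,\qquad q=b^2+(a-b)(b-c)\ge b^2 .
\]
Thus $4^{-n}M(f^nX)$ is nonincreasing and $4^{-n}m(f^nX)$ is nondecreasing, whence
\begin{equation}\label{E.between}
\log b\le G(X)\le\log a .
\end{equation}
If $a>b>c$, then $q>b^2$ and the left inequality is strict. If $a=b$ or $b=c$, then the same holds for all iterates, and $G(X)=\log b$.

It follows that $\gamma(B)=\log B$, that $\gamma(\lambda)>\log B$ for all other $\lambda\ge0$, and that $\gamma(1)=0$. Finally, for $\lambda=2B-1$ the numbers \eqref{E.pqr} are
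\[
1-2(1-B)^2,\qquad 1-2B(1-B),\qquad 2B^2-1 ,
\]
and all lie in $(-1,1)$. So \eqref{E.between} gives $4\gamma(2B-1)=G(Y(2B-1))<0$.
\end{proof}

\subsection{An auxiliary result on points of small height}
For a nonzero vector $X$ over a number field $L$, the Weil height is $h(X)=\sum_vn_v\log\|X\|_v$, where $n_v=[L_v:\Q_v]/[L:\Q]$. It depends only on the projective point. We write $h(t)=h(1,t)$.

Let $K\subset\C$ be a number field. A set of algebraic numbers is {\it stable} if it is closed under conjugation over $K$. Let $Z$ be an infinite stable set. We call $g:\C\to\R$ a {\it potential for $Z$} if there are triples $F_n$ of pairwise coprime polynomials in $K[z]$, of maximal degree $d_n\ge1$, such that
\begin{enumerate}
\item[(a)] $d_n^{-1}\log\|F_n(z)\|\to g(z)$ uniformly for $z\in\C$;
\item[(b)] $d_n^{-1}h(F_n(t))\to0$ uniformly for $t\in Z$.
\end{enumerate}

\begin{prop}\label{P.unique}
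Any two potentials for $Z$ differ by a constant.
\end{prop}

\begin{proof}
Let $g$ be a potential. It is subharmonic, and $u(z)=g(z)-\frac12\log(1+|z|^2)$ extends continuously to $\P_1(\C)$, since both properties hold for the approximations in (a). Hence $\sigma=\Delta g/2\pi$ is a probability measure on $\C$, and
\begin{equation}\label{E.riesz}
u(z)=\int\log\delta(z,w)\,\d\sigma(w)+{\rm const},\qquad \delta(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}\le1 .
\end{equation}
Indeed, the difference between $u$ and the integral is harmonic on $\C$ (see \cite[\S3.7]{R}) and bounded below. So $\sigma$ determines $g$ up to a constant.

\smallskip

{\tt Claim}. {\it If $S_n\subset Z$ is a finite stable set whose cardinality is a positive multiple of $nd_n$, then the uniform probability measures $\nu_n$ on $S_n$ converge weakly to $\sigma$ on $\P_1(\C)$.}

\smallskip

This suffices. For every integer $e\geq1$, among the infinitely many Galois orbits in $Z$ there are $e$ whose cardinalities are congruent modulo $e$, and their union has cardinality divisible by $e$. So the same sets $S_n$ can be used for two given potentials.

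\smallskip

{\tt The determinant}. Write $F=F_n$, $d=d_n$ and $S_n=\{s_1,\dots,s_N\}$, with $N=\mu d$ and $\mu\ge n$. Error terms refer to $n\to\infty$. Let $P,Q$ be two entries of $F$, with $\deg P=d$. The $N$ polynomials
\[
z^kP^iQ^{\mu-1-i},\qquad 0\le k<d,\quad0\le i<\mu,
\]
form a basis of the polynomials of degree $<N$. In fact, if $\sum R_iP^iQ^{\mu-1-i}=0$ with $\deg R_i<d$, then $P$ divides $R_0$, so $R_0=0$; divide by $P$ and repeat. The determinant of their values at ${\bf z}=(z_1,\dots,z_N)$ is therefore
\[
D({\bf z})=D_0\prod_{i<j}(z_i-z_j),\qquad D_0\in K^* .
\]
Let $\epsilon_v$ be $1$ or $0$ according as $v$ is archimedean or not. Expanding the determinant gives
\[
\Lambda_v({\bf z}):=\epsilon_v\log N!+\sum_i\Big((d-1)\log^+|z_i|_v+(\mu-1)\log\|F(z_i)\|_v\Big)-\log|D({\bf z})|_v\ \ge\ 0 .
\]
The height is bounded on $Z$, by (b) for one fixed large $n$ and the standard estimate $h(F_n(t))=d_nh(t)+O(1)$. Take ${\bf s}=(s_1,\dots,s_N)$. The product formula in $K(S_n)$, together with (b) and $d\le N/n$, yields
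\[
\sum_vn_v\Lambda_v({\bf s})=\log N!+\sum_i\Big((d-1)h(s_i)+(\mu-1)h(F(s_i))\Big)=o(N^2).
\]
Write $\Lambda$ for $\Lambda_v$ at the usual absolute value of $\C$. Since $S_n$ is stable, all the places inducing this absolute value on $K$ give the same term $\Lambda({\bf s})$. Their total weight is at least $1/[K:\Q]$, and the other terms are nonnegative. Hence $\Lambda({\bf s})=o(N^2)$, and so $\Lambda({\bf s})\le\Lambda({\bf z})+o(N^2)$ for all ${\bf z}\in\C^N$.

By (a), and since $g-\log^+|z|$ is bounded, the $i$-th summand in $\Lambda({\bf z})$ is $(N-1)g(z_i)+o(N)$, uniformly. Put
\[
\Gamma(z,w)=g(z)+g(w)-\log|z-w|=u(z)+u(w)-\log\delta(z,w).
\]
The constant $D_0$ cancels, and we obtain, uniformly in ${\bf z}\in\C^N$,
\begin{equation}\label{E.fekete}
\sum_{i<j}\Gamma(s_i,s_j)\le\sum_{i<j}\Gamma(z_i,z_j)+o(N^2).
\end{equation}

\smallskip

{\tt Passage to the limit}. For measures on $\P_1(\C)$ set
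\[
I(\tau)=\iint\Gamma\,\d\tau\,\d\tau,\qquad [\tau,\tau']=-\iint\log\delta\;\d\tau\,\d\tau' .
\]
By \eqref{E.riesz}, $I(\sigma)$ is finite. Integrate \eqref{E.fekete} against $\sigma^{\otimes N}$. For each $H>0$ we get
\[
\iint\min(\Gamma,H)\,\d\nu_n\,\d\nu_n\le H/N+I(\sigma)+o(1).
\]
The integrand is continuous on $\P_1(\C)^2$. So, letting $n\to\infty$ and then $H\to\infty$, any weak limit point $\nu$ of the $\nu_n$ satisfies $I(\nu)\le I(\sigma)$. In particular $[\nu,\nu]$ is finite and $\nu$ has no atom at infinity. By \eqref{E.riesz}, $[\nu,\sigma]$ is finite too, and for $\tau=\nu-\sigma$ we have
\[
[\tau,\tau]=I(\nu)-I(\sigma)\le0 .
\]
We conclude by the classical positivity of the energy, which can be seen as follows (compare \cite{S}). Identify $\P_1(\C)$ with the unit sphere of $\R^3$, so that $2\delta(x,y)^2=1-x\cdot y$. Since $\tau$ has total mass zero, dominated convergence gives
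\[
2[\tau,\tau]=\lim_{\eta\to1^-}\iint-\log(1-\eta\,x\cdot y)\,\d\tau\,\d\tau=\lim_{\eta\to1^-}\sum_{k\ge1}\frac{\eta^k}{k}\,\Big|\int x^{\otimes k}\,\d\tau(x)\Big|^2 ,
\]
with the euclidean norm on tensors. Hence all the moments of $\tau$ vanish, and $\nu=\sigma$. This proves the Claim.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{T.main} in the elliptic case}
Let $\Xi\subset\C^4$ be the set of $\xi=(A,B,\rho,\omega)$ with $B(B-1)\rho\omega\ne0$, and put
\[
Z(\xi)=\{t\in\P_1(\C):\ \lambda(t)\text{ and }\lambda(\omega t)\text{ are both torsion values}\}.
\]
Only finitely many directions have $\lambda\in\{0,B,1\}$. So by \S\ref{SS.billiards} and Lemma \ref{L.cayley} it is enough to prove that $Z(\xi)$ is finite whenever $\xi$ satisfies \eqref{E.data}. Suppose that it is infinite.

\medskip

{\tt Reduction to algebraic data}. Let $V\subset\C^4$ be the smallest Zariski closed set defined over $\Q$ which contains $\xi$. Take $t\in Z(\xi)$, and let $k,k'$ be the orders of its two torsion values. By Lemma \ref{L.closed}, the pairs $(\xi',t')$ giving exactly these two orders form a closed subset of $\Xi\times\P_1$, defined over $\Q$. Its projection to $\Xi$ is closed, because $\P_1$ is complete. This projection contains $\xi$, and hence all of $V\cap\Xi$.

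There are finitely many torsion values of each order, so $k$ is unbounded as $t$ runs through $Z(\xi)$. Therefore $Z(\xi')$ is infinite for {\it every} $\xi'\in V\cap\Xi$.

Membership in $V$, together with \eqref{E.data}, is a finite system of polynomial equations and inequalities over $\Q$ in the real unknowns $A,B,\rho,{\rm Re}\,\omega,{\rm Im}\,\omega$. By Tarski's principle \cite[Ch.~5]{BCR}, such a system has a solution in real algebraic numbers as soon as it has a real solution. So we may assume that $K=\Q(A,B,\rho,\omega)$ is a number field. By Lemma \ref{L.closed}, the finitely many torsion values of each order form a set defined over $K$. Thus $Z=Z(\xi)\setminus\{0,\infty\}$ is an infinite stable set of algebraic numbers.

\medskip

{\tt Two potentials}. Put
\[
F_0(t)=t^2\,Y(\lambda(t)),\qquad F_n=f^n(F_0),\qquad g(t)=\tfrac14G(F_0(t)).
\]
The entries of $F_0$ are quartic polynomials over $K$. Its value at each $t\in\C$ is admissible, and so is its triple of leading coefficients. Since $f$ preserves admissibility, the entries of $F_n$ are pairwise coprime and have maximal degree $d_n=4^{n+1}$.

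The functions \eqref{E.pqr} satisfy
\[
Bp=q+(1-B)r .
\]
So each of $tp,tq,tr$ is a fixed $K$-linear combination of the other two. Hence $\ell_v(F_0(t))$ is bounded independently of $t$, by a constant which depends only on the place of $K$ below $v$ and is zero for almost all such places. At the usual absolute value, Lemma \ref{L.nested} then gives condition (a) for $g$.

For $j\ge n$, both $4^{-n}M_v(F_n(t))$ and $4^{-j}M_v(F_j(t))$ lie in the interval $J_n$ attached to $F_0(t)$ and $v$. Summing over the places, we find for algebraic $t$
\[
4^{-n}h(F_n(t))\le4^{-j}h(F_j(t))+O(2^{-n}),
\]
with an implied constant depending only on $B$. If $t\neq0$ and $\lambda(t)$ is a torsion value, then the $F_j(t)$ represent finitely many points of $\P_2$, by \S\ref{SS.cubics}. Letting $j\to\infty$ we get $h(F_n(t))=O(2^n)$. So condition (b) holds on $Z$ both for $F_n(t)$ and for $F_n(\omega t)$. That is, $g(t)$ and $g(\omega t)$ are both potentials for $Z$.

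\medskip

{\tt Conclusion}. For $t\ne0$ we have $g(t)=\frac12\log|t|+\gamma(\lambda(t))$. Since $|\omega|=1$, Proposition \ref{P.unique} shows that $\gamma(\lambda(\omega t))-\gamma(\lambda(t))$ is constant. The two terms have the same minimum on the unit circle, so
\begin{equation}\label{E.invariance}
\gamma(\lambda(\omega t))=\gamma(\lambda(t))\qquad\text{for all }t\in\C^* .
\end{equation}
By \eqref{E.data}, on the unit circle $\lambda(t)$ is nonnegative and takes the value $B$, say at $t_0$. By Lemma \ref{L.real}(i), the minimum is attained exactly on $\{t_0,t_0^{-1}\}$. This set is therefore preserved by multiplication by $\omega\ne1$, which forces $\omega t_0=t_0^{-1}$ and $\omega t_0^{-1}=t_0$. So $\omega=-1$, $t_0=\pm i$, and $A=\lambda(t_0)=B$.

But then $\lambda(\omega t)=2B-\lambda(t)$. Choosing $t\in\C^*$ with $\lambda(t)=1$ in \eqref{E.invariance} gives $\gamma(2B-1)=\gamma(1)$, contrary to Lemma \ref{L.real}(ii). \qed

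\subsection{Proof of Theorem \ref{T.main} in the circular case}\label{SS.circle}
Here the Vandermonde determinant alone suffices, used in the manner of Fekete \cite{F}. For $N$ points of an interval $[-2l,2l]$ we have
\begin{equation}\label{E.cheb}
\prod_{i<j}|s_i-s_j|\le N!\,2^N\,l^{N(N-1)/2}.
\end{equation}
To see this, replace $x^k$ ($k\ge1$) in the determinant by the monic Chebyshev polynomial $2l^kT_k(x/2l)$, which is bounded by $2l^k$ on the interval.

Let $C$ be the unit circle and $p_0=(x_0,0)$, with $0<x_0<1$. Twice the signed distances from the centre to the lines of the two shots are $x=2x_0\sin\theta$ and $x'=2x_0\sin(\theta+\alpha)$. As $\theta$ varies, $(x,x')$ runs once around the ellipse
\begin{equation}\label{E.conic}
(x'-x\cos\alpha)^2+x^2\sin^2\alpha=4x_0^2\sin^2\alpha .
\end{equation}
A chord of a periodic trajectory subtends a rational multiple of $\pi$. So for two periodic shots $x,x'$ lie in $W=\{2\cos\pi\beta:\beta\in\Q\}$. This is a set of algebraic integers in $[-2,2]$, closed under conjugation over $\Q$.

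Suppose that \eqref{E.conic} has infinitely many points in $W^2$. Five of them determine the conic, so it is defined over a number field $K\subset\R$. The abscissas of all these points then form an infinite stable set, and by \eqref{E.conic} they lie in $[-2x_0,2x_0]$. Take a stable subset $\{s_1,\dots,s_N\}$ with $N$ large. Then $\prod_{i<j}(s_i-s_j)^2$ is a nonzero integer of $K$. Estimate its norm by \eqref{E.cheb}, with $l=x_0$ at the given embedding of $K$ and with $l=1$ at the others. We get
\[
1\le(N!\,2^N)^{2[K:\Q]}\,x_0^{N(N-1)},
\]
which is false for large $N$. \qed

\section{Final remarks}

{\tt Isogenies}. We never had to decide whether the elliptic curves attached to the two shots are isogenous. They can be. If $p_0$ is the centre of a non-circular table and $\alpha=\pi/2$, the two Legendre parameters of \cite{CZ} are $\cos^2\theta$ and $\sin^2\theta$, so the curves are even isomorphic. An argument through non-isogeny has to treat this case separately, whereas above it is covered by $A=(1+B)/2\ne B$.

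\medskip

{\tt Why the argument is short}. The triple $Y(\lambda)$ is admissible for every $\lambda\in\P_1$; that is, the marked point never meets the singular point of a degenerate cubic. This fact gives both the uniform bound for $\ell$ and the specialization to algebraic data. The potentials were then told apart by real inequalities special to the billiard. We therefore make no claim to a new proof of the relative Manin--Mumford theorem in general.

\end{document}
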